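# Quadrature and convergence of isoparametric finite element methods for surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure-preserving isoparametric Barrett–Garcke–Nürnberg (BGN) method of degree $\ell$ for surface diffusion of curves decreases the perimeter and conserves the area for every quadrature rule with positive weights that is exact to degree $2\ell-1$. We show that these properties imply neither convergence nor good mesh quality. For every $\ell\ge2$ there is a Gauss–Lobatto rule for which the method fails to converge to the stationary circle on any time interval. For $\ell\ge3$ we determine the required exactness up to one degree. The method converges to the circle uniformly in time, for arbitrary meshes and time steps, if the rule is exact to degree $4\ell-2$. It does not if the rule is not exact to degree $4\ell-3$. For mass-lumped quadratic elements, arbitrarily slight nonuniformities of the mesh are amplified without bound.

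## 1. Introduction

Parametric finite element methods for geometric flows go back to Dziuk [10]. Barrett, Garcke and Nürnberg [4, 5, 6] introduced piecewise linear schemes that are unconditionally energy stable and move the vertices tangentially. For curves, this motion drives the mesh towards equidistribution. Bao and Zhao [3] obtained exact volume conservation for surface diffusion. Garcke, Nürnberg, Praetorius and Zhang [11] extended these schemes to isoparametric elements of degree $\ell$, where numerical integration becomes unavoidable. For curves they proved energy stability and area conservation for every rule with positive weights that is exact to degree $2\ell-1$. They reported good meshes in their experiments, but observed that for $\ell\ge2$ the mesh ratio does not appear to tend to one.

Convergence proofs are recent. Bai and Li [2] and Bai, Garcke and Veerapaneni [1] treated stabilized schemes for curves. Li [14] and Rao [17] analyzed the unmodified scheme for curve shortening flow. Li [15] proved convergence of the isoparametric scheme for mean curvature flow of surfaces with exact integration, $\ell\ge6$, quasi-uniform meshes and $\tau\sim h^2$. These results leave open whether stability and structure preservation make the method of [11] reliable, and whether it inherits the equidistribution of the linear scheme.

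The first aim of this paper is to show that both questions have a negative answer, already for the circle, and to find the quadrature accuracy that is needed. The mechanism is the following. The tangential motion lowers the *numerical* perimeter. An element may have a numerical length smaller than that of the circular arc with the same end points and area. Such an element lowers the energy by growing at the expense of the others. Let $y$ be an element with end points on the unit circle, and put $\rho=\frac12(|y|^2-1)$ and $\omega=y\times y'$. Its excess length is governed by the identity
$$
S(y)=Q(g)-\Big(Q-\int\Big)(\rho\,\omega)-2\int\frac{\rho^2\omega}{1+2\rho},\qquad g\ge0,
$$
where $Q$ is the quadrature rule. Polynomial curves of degree $\ell$ can have contact of order $2\ell$ with a circle, a fact known from geometric design [9, 13]. For these curves the positive term is so small that the quadrature error of $\rho\omega$, a polynomial of degree $4\ell-2$, decides the sign.

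This leads to the thresholds stated in the abstract (Theorems 2.1, 3.1 and 3.2). For $\ell\ge3$, a Gauss rule needs about $2\ell$ points, and $2\ell-2$ points are too few. For comparison, exactness to degree $2\ell-2$ suffices for second-order elliptic problems [8].

The second aim is to show that the failure is not confined to long times. For every $\ell\ge2$ and every $T>0$, the method with the $(2\ell-1)$-point Gauss–Lobatto rule fails to converge on $[0,T]$, although its initial error is $O(h^{2\ell})$ (Theorem 4.1). The counterexamples of Theorems 3.2 and 4.1 use strongly graded meshes. Theorem 3.3 shows that for quadratic elements the instability also destroys nearly uniform meshes, for every time step size. We are not aware of earlier results of this kind.

Section 2 recalls the scheme, derives estimates for one time step and classifies the quadrature rules. Section 3 studies the long-time behavior, Section 4 proves non-convergence on bounded intervals, and Section 5 concludes.

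## 2. Curve evolution with numerical integration

### 2.1. Isoparametric finite element approximation

We identify $\mathbb R^2$ with $\mathbb C$ and write $u\cdot v=\operatorname{Re}(\bar uv)$ and $u\times v=(\mathrm iu)\cdot v$. The reference element is $[-1,1]$, and $[f]=f(1)-f(-1)$. We fix a rule $Q(f)=\sum_qw_qf(x_q)$ with error $\mathcal E(f)=Q(f)-\int_{-1}^1f$, and always assume:

$(\mathcal A1)$ The weights are positive and the rule is exact to degree $2\ell-1$.

Constants $c,C>0$ depend only on $\ell$ and the rule, and $\|\cdot\|$ is the maximum norm.

An *element* is a complex polynomial $y$ of degree at most $\ell$. Its numerical length, its chord, and the signed area between it and its chord are
$$
h(y)=Q(|y'|),\qquad [y],\qquad A(y)=\tfrac12\int(y-y(-1))\times y'.
$$
The rule has at least $\ell$ nodes, so $h(y)$ is a norm of $y'$. Hence $|[y]|\le h(y)$, $\|y'\|\le Ch(y)$ and $|A(y)|\le Ch(y)^2$.

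A *discrete curve* $Y=(y_1,\dots,y_N)$ is a closed chain of elements. It is *nondegenerate* if $y_j'(x_q)\ne0$ for all $j,q$. We write $\int^h$ for the sum of $Q$ over all elements, $h_j=h(y_j)$, and
$$
h(Y)=\max_jh_j,\quad L_h(Y)=\int^h|Y'|,\quad A(Y)=\tfrac12\int Y\times Y',\quad D(Y)=L_h(Y)-2\sqrt{\pi A(Y)}.
$$

**Structure-preserving isoparametric method** [11, Section 2.3]. Given a nondegenerate $Y$ and $\tau>0$, find a discrete curve $\widehat Y=Y+U$ and a continuous piecewise polynomial $\kappa$ of degree $\ell$ such that, with $\widetilde Y=Y+U/2$,
$$
\int^h\chi\,U\times\widetilde Y'+\tau\int^h\frac{\kappa'\chi'}{|Y'|}=0,\qquad
\int^h\frac{\widehat Y'\cdot\eta'}{|Y'|}=\int^h\kappa\,\eta\times\widetilde Y' \tag{2.1}
$$
for all real $\chi$ and complex $\eta$ in the finite element space.

Our sign makes $\kappa$ positive on counterclockwise circles. A *solution sequence* $Y^0,Y^1,\dots$ consists of successive solutions of (2.1). It cannot be continued past a degenerate curve. Put $t=Y'/|Y'|$ and
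$$
a^2=\int^h\frac{|U'|^2}{|Y'|},\qquad b^2=\int^h\frac{|\kappa'|^2}{|Y'|}.
$$
Testing with $\chi=\kappa$ and $\eta=U$ gives
$$
a^2+\tau b^2=-\int^ht\cdot U',\qquad\text{and hence}\qquad a^2\le L_h(Y). \tag{2.2}
$$
Use the inequality $|Y'+sU'|\le|Y'|+s\,t\cdot U'+s^2|U'|^2/(2|Y'|)$ with $s=1$, and test with $\chi=1$. This yields the structure-preserving property of [11]:
$$
L_h(\widehat Y)+\tfrac12a^2+\tau b^2\le L_h(Y),\qquad A(\widehat Y)=A(Y). \tag{2.3}
$$

The exact solution throughout is the stationary unit circle. Let $\operatorname{err}(Y)$ be the Hausdorff distance from $Y$ to the nearest unit circle. A nonconstant polynomial cannot take its values in a circle. By compactness, for each $h_*>0$ there is therefore an $e_0>0$ such that
$$
L_h(Y)\le7\ \text{ and }\ \operatorname{err}(Y)<e_0\quad\Longrightarrow\quad h(Y)\le h_*. \tag{2.4}
$$

For closed Lipschitz curves we define $D$ with the exact length and the signed area. Hurwitz's Fourier argument [12] gives $D\ge0$, also for curves that are not simple. It also shows that curves with $D\to0$ and areas in $[\pi/2,2\pi]$, parametrized with constant speed, are uniformly close to circles.

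We call $Y$ *admissible* if $A(Y)=\pi$, $L_h(Y)\le2\pi+h_*$ and $h(Y)\le h_*$. The small constant $h_*$ will be decreased finitely many times. The polygon $\Pi$ through the vertices has length at most $L_h(Y)$ and area $\pi+O(h(Y))$. So admissible curves satisfy $L_h(Y)\ge2\pi-Ch_*$.

### 2.2. Solvability and estimates for one time step

Call $Y$ *symmetric* if reflection in the real axis, combined with reversal of the parameter, maps $Y$ to itself and $y_1$ to itself. In particular $y_1(-x)=\overline{y_1(x)}$.

**Lemma 2.1.** *Let $Y$ be admissible and nondegenerate. Then (2.1) has a solution. If $Y$ and the rule are symmetric, it has a symmetric solution. Every solution satisfies*
$$
|A(Y+sU)-\pi|\le0.3\pi,\qquad D(Y+sU)\le D(Y),\qquad0\le s\le1. \tag{2.5}
$$

*Proof.* Apply the isoperimetric inequality to the polygon of $U$, and use $|A(u_j)|\le Ch(u_j)^2$ on its elements. With the Cauchy–Schwarz inequality and (2.2), this gives
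$$
|A(U)|\le\Big(\frac{L_h(Y)}{4\pi}+Ch_*\Big)a^2\le0.55\,a^2\le1.2\pi .
$$
Area conservation implies $A(Y+sU)=\pi-s(1-s)A(U)$. This proves the first claim of (2.5) and shows that $2\sqrt{\pi A(Y+sU)}\ge2\pi-0.7s(1-s)a^2$. The second claim follows because $L_h(Y+sU)\le L_h(Y)-s(1-\frac s2)a^2$.

For existence, replace $\widetilde Y$ in (2.1) by $Y_\vartheta=Y+\vartheta U$ with $0\le\vartheta\le\frac12$. Then (2.2) still holds and bounds $U'$ and $\kappa'$. The choice $\chi=1$ gives $A(Y_\vartheta)=\pi-\vartheta^2A(U)\ge0.7\pi$. Let $V$ be $Y_\vartheta$ minus one of its vertices. Testing with $\eta=V$ bounds the constant part of $\kappa$. Testing with $\chi=V\cdot e$, $e\in\mathbb C$, bounds the constant part of $U$, because $\int^h(V\cdot e)\,U_0\times V'=A(Y_\vartheta)\,U_0\cdot e$ for constant $U_0$.

For $\vartheta=0$ the system is linear, and the same tests show that it is nonsingular. Invariance of the Brouwer degree yields a solution for $\vartheta=\frac12$. In the symmetric case the system is equivariant, and the argument applies in the symmetric subspace. ∎

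On each element, the difference of the two sides of the second equation in (2.1) vanishes for test functions with zero end values. Hence there are vectors $Z$ at the vertices, which we call *fluxes*, such that on each element
$$
Q\Big(\frac{\widehat y'\cdot\eta'}{|y'|}\Big)-Q(\kappa\,\eta\times\widetilde y')=Z_+\cdot\eta(1)-Z_-\cdot\eta(-1)=:[Z\cdot\eta] \tag{2.6}
$$
for all polynomials $\eta$ of degree at most $\ell$. Constant $\eta$ gives $[Z]=\mathrm iQ(\kappa\widetilde y')$.

**Lemma 2.2.** *If $Y$ is admissible, then every solution satisfies*
$$
\operatorname{osc}_{y_j}\kappa\le Cb\sqrt{h_j},\qquad \Big\|\kappa-\frac{L_h(Y)}{2\pi}\Big\|\le C(a+b),\qquad |Z|\le C(1+b),\qquad \widehat h_j\le C(1+b)h_j .
$$

*Proof.* The first bound follows from $\|\kappa'\|\le CQ(|\kappa'|)$ on each element and the Cauchy–Schwarz inequality. It also gives a total oscillation of at most $Cb$. Testing (2.1) with $\eta=\widetilde Y$, translated so that it is bounded, gives $L_h(Y)+O(a)=2\kappa A(\widetilde Y)+O(b)$. The second bound follows since $A(\widetilde Y)=\pi+O(a^2)$ and $A(\widetilde Y)\ge0.7\pi$.

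Any two fluxes differ by at most $C\|\kappa\|$. Testing (2.6) with $y_j-y_j(-1)$ and summing gives $\sum_j|Z_+\cdot[y_j]|\le C(1+\|\kappa\|)$. Since $\Pi$ has bounded length and area close to $\pi$, we have $\sum_j|e\cdot[y_j]|\ge c$ for all unit vectors $e$. This bounds $Z$.

Finally, testing with $\widehat y_j-\widehat y_j(-1)$ gives $\widehat h_j^2/h_j\le Q(|\widehat y_j'|^2/|y_j'|)\le C(1+b)\widehat h_j$. ∎

We call an element $y$ *critical*, with curvature $\kappa$ and fluxes $Z_\pm$, if
$$
\sum_{q:\ y'(x_q)\ne0}w_q\,(t\cdot\eta')(x_q)-Q(\kappa\,\eta\times y')=[Z\cdot\eta] \tag{2.7}
$$
holds for all $\eta$ such that $\eta'(x_q)=0$ whenever $y'(x_q)=0$.

**Lemma 2.3.** *Consider a sequence of time steps with admissible $Y_n$, arbitrary $\tau_n$ and $N_n$, $a_n\to0$ and $b_n\le1$. After translations and passage to a subsequence, the following hold.*

1. *The first element converges, together with its curvature and fluxes, to a critical element.*
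2. *If $\max_{j\ge2}h_j\to0$, then the moduli of all fluxes converge uniformly to one number $R\ge1$.*
3. *If $b_n\to0$, then $\kappa_n$ converges to the constant $\kappa=\lim L_h(Y_n)/2\pi$, and $Z=\mathrm i\kappa Y_n+o(1)$ at all vertices.*

*Proof.* Lemma 2.2 gives compactness, and $\int^h|U'|\le Ca_n\to0$. So we can pass to the limit in (2.6) for the test functions allowed in (2.7). This proves the first claim. The third follows from Lemma 2.2 by summing $[Z]=\mathrm iQ(\kappa\widetilde y')$ and translating.

For the second claim put $e_j=h(u_j)+\sqrt{h_j}\,(h_j+\widehat h_j)$, so that $\sum_{j\ge2}e_j\to0$. Test (2.6) with $y_j-y_j(-1)$, with $\mathrm i(y_j-y_j(-1))$, and with constants. If $\kappa_j$ is any value of $\kappa$ on the element, we obtain
$$
Z_+\cdot[y_j]=h_j+O(e_j),\qquad Z_+\cdot\mathrm i[y_j]=O(e_j),\qquad[Z]=\mathrm i\kappa_j[y_j]+O(e_j).
$$
The last two relations give $|Z_+|^2-|Z_-|^2=O(e_j)$, so the moduli have a common limit $R$. Summing the first relation and using $|[y_j]|\le h_j$ and $\sum_{j\ge2}h_j\ge c$ gives $R\ge1$. ∎

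### 2.3. A discrete Dido inequality

Let $\alpha(y)=A(y)/|[y]|^2$. If $|\alpha(y)|$ is small, there is a unique short circular arc or segment with the same end points and the same signed area as $y$. We call it the *Dido arc* of $y$, denote its length by $\Lambda(y)$, and set
$$
\delta(y)=h(y)-\Lambda(y).
$$
If $\alpha(y)=0$, then $\delta(y)\ge0$. The rule is called

- *stable* if $\delta(y)>0$ whenever $|\alpha(y)|$ is positive and sufficiently small;
- *unstable* if there are elements with $\delta(y)<0$ and arbitrarily small $|\alpha(y)|$.

For $\ell=1$ every rule is stable, because $\alpha=0$.

**Theorem 2.1** (Classification of quadrature rules).

1. *A rule that is exact to degree $4\ell-2$ is stable.*
2. *For $\ell\ge3$, a rule that is not exact to degree $4\ell-3$ is unstable.*
3. *For $\ell\ge2$, a rule with $\mathcal E(x^{2\ell})>0$ is unstable. This includes mass lumping with $\ell+1$ Gauss–Lobatto points.*

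*Proof.* Let $y$ be a short element with $|y(\pm1)|=1$ that sweeps an angle $\varphi>0$ around the origin. Put
$$
\rho=\tfrac12(|y|^2-1),\qquad\omega=y\times y',\qquad \sigma(y)=\tfrac12\int\omega-\tfrac12\varphi,\qquad S(y)=h(y)-\varphi-\sigma(y).
$$
Here $\sigma$ is the signed area between $y$ and the unit circle. The length of a short arc over a fixed chord is a convex function of its area, and the derivative is the curvature. Hence $\delta\le S$, with equality if $\sigma=0$.

We have $\deg\omega\le2\ell-2$ and $\varphi=\int\omega/(1+2\rho)$. Therefore
$$
S(y)=Q(g)-\mathcal E(\rho\omega)-2\int\frac{\rho^2\omega}{1+2\rho},\qquad g:=|y'|-(1-\rho)\omega . \tag{2.8}
$$
Moreover $|y|^2|y'|^2=\omega^2+\rho'^2$ and $0\le(1-\rho)|y|\le1$. Thus $g\ge\rho'^2/(2|y|^2|y'|)$ where $y'\neq0$, and $g=\rho'=0$ where $y'=0$. If $\omega>0$, then
$$
g=\omega f(\rho'/\omega,\rho),\qquad f(u,v)=\sqrt{\frac{1+u^2}{1+2v}}-1+v=\tfrac12u^2+O(v^2+u^2|v|+u^4). \tag{2.9}
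$$

*Part 1.* Suppose $\delta(y)\le0$ with $|\alpha(y)|>0$ small. By a similarity we may assume that the Dido arc is a counterclockwise arc of the unit circle. Then $\delta=S$ and $h(y)\le\varphi\le C|\alpha|$.

The term $\mathcal E(\rho\omega)$ vanishes, and the rule has at least $2\ell$ nodes. Hence $\|\rho\|^2\le CQ(|\rho'|)^2\le C\varphi\,Q(g)$, and (2.8) gives $0\ge(c/\varphi-C\varphi)\|\rho\|^2$. So $\rho\equiv0$, which is impossible.

*Parts 2 and 3.* Let $p\ge2\ell$ be the least integer with $\mathcal E(x^p)\ne0$. In both cases $p\le4\ell-3$. For signs $s_n=\pm1$ and $\phi_n=(2n-1)\pi/(2\ell)$ put
$$
B(x)=\prod_{n=1}^\ell\big(1-xe^{-\mathrm is_n\phi_n}\big),\qquad\text{so that}\quad|B(x)|^2=1+x^{2\ell}\ \text{ for real }x .
$$
This is the factorization behind Butterworth filters [7]. Its use for approximating circles is known, see [13]. Expanding $B\times B'=|B|^2\operatorname{Im}(B'/B)$ at $x=0$ gives
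$$
B\times B'=\sum_{k=0}^{2\ell-2}\theta_kx^k,\qquad\theta_k=\sum_{n=1}^\ell s_n\sin((k+1)\phi_n).
$$
Suppose $\theta_0>0$ and let $y(x)=B(\varepsilon x)/|B(\varepsilon)|$. Then $\alpha(y)=O(\varepsilon)$, $\omega\approx\theta_0\varepsilon$ and $\rho=\frac12\varepsilon^{2\ell}(x^{2\ell}-1)/(1+\varepsilon^{2\ell})$. By (2.9), $Q(g)=O(\varepsilon^{4\ell-1})$, so
$$
\delta(y)\le S(y)=-\tfrac12\theta_{p-2\ell}\,\mathcal E(x^p)\,\varepsilon^{p+1}+O(\varepsilon^{p+2}). \tag{2.10}
$$
We may reverse all signs simultaneously. The rule is therefore unstable if $\theta_0\theta_{p-2\ell}\mathcal E(x^p)>0$ for some choice of signs. This proves Part 3.

Now let $\ell\ge3$ and $1\le k=p-2\ell\le2\ell-3$. The mean of $\theta_0\theta_k$ over all choices of signs is $\sum_n\sin\phi_n\sin((k+1)\phi_n)=0$. So $\theta_0\theta_k$ takes both signs unless it vanishes identically. In that case the numbers $v_n=\sin((k+1)\phi_n)/\sin\phi_n$ satisfy $v_m+v_n=0$ for all $m\ne n$. As $\ell\ge3$, they all vanish, which contradicts $v_1\ne0$.

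There remains the case $\ell\ge3$, $p=2\ell$, $\mathcal E(x^p)<0$. Let $y=X+\mathrm i\nu W$, where $X,W$ are real polynomials of degree at most $\ell$ and $X'>0$. As $\nu\to0$, we have $\alpha=O(\nu)$ and
$$
\delta(y)=\tfrac12\nu^2\Big(Q(W'^2/X')-\int F_X^2\,\mathrm dX\Big)+O(\nu^4).
$$
Here $F$ is the quadratic function of $X$ with the same end values and the same integral with respect to $\mathrm dX$ as $W$. Use $F_X^2\ge2XF_X-X^2$ and $\int XF_X\,\mathrm dX=\int XW'=Q(XW')$. This bounds the bracket by
$$
Q\big((W'-XX')^2/X'\big)-\mathcal E(X^2X'). \tag{2.11}
$$

Let $G=x+\lambda(x^2+x^{\ell-1})+\mu x^\ell$, with $\mu=-\lambda^2$ for $\ell\ge4$ and $\mu=-2\lambda^2$ for $\ell=3$. Then $G^2$ has no term $x^{\ell+1}$. The coefficient of $x^{2\ell+1}$ in $G^3$ is $-3\mu^2+O(\lambda^3)$, and we fix $\lambda$ so large that it is negative. Take $X=G(\varepsilon x)/\varepsilon$, and let $W$ be the Taylor polynomial of degree $\ell$ of $X^2/2$. The first term in (2.11) is $O(\varepsilon^{2\ell})$, while $\mathcal E(X^2X')\ge c\varepsilon^{2\ell-2}$. So (2.11) is negative for small $\varepsilon$. ∎

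**Remark 2.1.** For $\ell\ge3$, the Gauss rule with $n$ points is unstable for $\ell\le n\le2\ell-2$ and stable for $n\ge2\ell$. For $\ell=2$ and Simpson's rule, the violation is visible on a very coarse curve. The lens bounded by $x\pm\mathrm i(1-x^2)$ has $L_h=(8+4\sqrt5)/3\approx5.65$, whereas $2\sqrt{\pi A}\approx5.79$.

## 3. Long-time behavior

### 3.1. Stable rules

**Theorem 3.1** (Unconditional convergence, uniformly in time). *Let the rule be stable. For every $e>0$ there is an $h_0>0$ with the following property. If $A(Y^0)=\pi$, $h(Y^0)\le h_0$ and $L_h(Y^0)\le2\pi+h_0$, then for every $N$ and $\tau$ every solution sequence satisfies $h(Y^m)\le e$ and $\operatorname{err}(Y^m)\le e$ for all $m$.*

*Proof.* Fix $\alpha_0>0$ such that $\delta>0$ for $0<|\alpha|\le\alpha_0$. Call an element *flat* if $|A(y)|\le\alpha_0|[y]|^2$. The equality $h(y)=|[y]|$ forces $y$ to be straight. By compactness and scaling, all elements that are not flat therefore satisfy $h(y)-|[y]|\ge ch(y)$.

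Let $Y$ have area in $[0.7\pi,1.3\pi]$ and $h(Y)=h_1\le h_*$. Form a curve $\Gamma$ by replacing flat elements by their Dido arcs and the others by their chords. The area changes by at most $C\sum h_j^2$, summed over the latter elements. Hence
$$
D(Y)\ge D(\Gamma)+\sum_{\text{flat}}\delta(y_j)+c\sum_{\text{not flat}}h_j ,
$$
and all terms on the right are nonnegative.

We claim that $D(Y)\ge d(h_1)>0$. Otherwise there is a sequence with $D(Y_n)\to0$. Its longest elements are eventually flat, and they subconverge to an element with $\delta=0$. By stability, the Dido arc of this element is a segment of length $h_1$. This is impossible, since $D(\Gamma_n)\to0$ and so $\Gamma_n$ approaches a circle.

Choose $h_0<\min\{h_1,d(h_1)\}$, and join successive curves by the paths $Y+sU$. By (2.5) and induction, $D\le h_0$ along these paths and the mesh size never reaches $h_1$. The polygon of $Y^m$ thus has $D\le Ch_1$ and area $\pi+O(h_1)$. It is close to a unit circle if $h_1$ is small, and so is $Y^m$. ∎

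### 3.2. Unstable rules

We first show that a single small critical element cannot keep the energy below $2\pi$. For a short element with $|y(\pm1)|=R$ that sweeps the angle $\varphi$, write $\sigma(y)=\frac12\int y\times y'-\frac12R^2\varphi$.

**Lemma 3.1.** *Let $y$ be critical with $\kappa=1$, $Z_\pm=\mathrm iy(\pm1)$ and $|y(\pm1)|=R\in[1,2]$. If $h(y)$ is sufficiently small, then $\pi R^2+\sigma(y)\ge\pi$.*

*Proof.* Otherwise there is a sequence of counterexamples that converges to a constant element, necessarily of modulus one. We may assume that $y'$ vanishes at the same set of nodes for all of them. Near the limit, the counterexamples with this zero set form a semianalytic set.

The curve selection lemma [16] states that a point in the closure of a semianalytic set is the end point of an analytic arc in the set. Let $y_r$, $r>0$, be such an arc, and denote $\partial_r$ by a dot. Both $\eta=y$ and $\eta=\dot y$ are allowed in (2.7), and $[Z\cdot\eta]=[y\times\eta]$. They give
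$$
h(y)=\int y\times y',\qquad\dot h=\int\dot y\times y'+[y\times\dot y].
$$
Differentiating the first identity gives $\dot h=2\int\dot y\times y'+[y\times\dot y]$. Thus $\int\dot y\times y'=0$. Since $[y\times\dot y]=R^2\dot\varphi$, we obtain $\dot\sigma=-\varphi R\dot R$.

The analytic function $R$ is monotone for small $r$. Hence $|\sigma|\le\frac12\sup|\varphi|\,(R^2-1)\le\pi(R^2-1)$, a contradiction. ∎

The counterexamples start from the following curves. Take a nondegenerate element $y$ with $\delta(y)<0$ and $|\alpha(y)|$ small. Move it by a similarity so that its Dido arc is a counterclockwise arc of the unit circle. Then $h(y)\le C|\alpha(y)|$. Interpolate the rest of the circle on a uniform partition of size $h'$, and dilate the curve to area $\pi$. We call the result the *completion* of $y$. As $h'\to0$, the dilation factor tends to one and $D\to\delta(y)$.

**Theorem 3.2** (Failure for every time step size). *Let the rule be unstable. There is an $e_0>0$ with the following property. For all $h_0>0$ and $\tau>0$ there are an integer $M$ and a nondegenerate $Y^0$ with*
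$$
A(Y^0)=\pi,\qquad h(Y^0)\le h_0,\qquad|L_h(Y^0)-2\pi|\le h_0,\qquad\operatorname{err}(Y^0)\le h_0,
$$
*such that no solution sequence satisfies $\operatorname{err}(Y^m)<e_0$ for all $m\le M$.*

By Lemma 2.1, this means that the error reaches $e_0$ unless the curve degenerates first.

*Proof.* Take $e_0$ from (2.4). Choose $y$ as above, so small that its fine completions satisfy the stated bounds, and put $d_0=|\delta(y)|/2$.

We claim that there are $h_1,d_1>0$ such that $\frac12a^2+\tau b^2\ge d_1$ in every step that starts from an admissible $Y$ with $D(Y)\le-d_0$ and $\max_{j\ge2}h_j\le h_1$. Otherwise there is a sequence of steps to which all parts of Lemma 2.3 apply, and $1-Ch_*\le\kappa<1$.

Dilate these curves by $\kappa$. In the limit, the first element $y_*$ is critical with curvature $1$ and fluxes $\mathrm iy_*(\pm1)$. All vertices lie on the circle of radius $R\ge1$ about the origin. The other elements become arbitrarily short and have bounded total length. The areas therefore satisfy
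$$
\kappa^2\pi=n\pi R^2+\sigma(y_*),
$$
where $n$ is the winding number. Since $\sigma(y_*)=O(h_*^2)$, we have $n=1$ and $R\le2$. Lemma 3.1 now gives $\kappa\ge1$. This contradiction proves the claim.

Fix $M>2\pi/d_1$. By (2.3) and Lemma 2.2, an element grows by at most a factor $K=C(1+\tau^{-1/2})$ in one step from an admissible curve. Choose a completion $Y^0$ with $D(Y^0)\le-d_0$ and $h_j\le h_1K^{-M}$ for $j\ge2$. If the error stayed below $e_0$, the claim would apply to the first $M$ steps and give $L_h(Y^M)<0$. ∎

### 3.3. Mesh quality for mass-lumped quadratic elements

As in [11], let $\Psi(Y)=\max_jh_j/\min_jh_j$.

**Theorem 3.3** (Loss of equidistribution). *Let $\ell=2$ and use Simpson's rule. There is a $c_0>0$ such that the following holds for all $K,\gamma>0$ and $N\ge N_0(K,\gamma)$. Let $Y^0$ be the Lagrange interpolant of the unit circle on $N$ arcs of lengths $\vartheta_j\le K/N$, dilated to area $\pi$, and suppose that*
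$$
\sum_j\vartheta_j^5\ge(1+\gamma)(2\pi)^5N^{-4}.
$$
*Then for every $\tau>0$, every infinite solution sequence satisfies $\liminf_{m\to\infty}\Psi(Y^m)\ge c_0N$.*

By Jensen's inequality, the hypothesis excludes only asymptotically uniform partitions. It allows $\Psi(Y^0)$ to be arbitrarily close to one.

*Proof.* Consider a symmetric parabolic element with $y'=\mathrm i\beta_1(1+\mathrm i\beta_2x)$, where $\beta_1,\beta_2=\beta+O(\beta^3)$. Its exact length differs from $\Lambda$ by $O(\beta^7)$. Since $\mathcal E(x^4)=\frac4{15}$, expanding $|y'|$ gives $\delta(y)=-\beta^5/30+O(\beta^7)$.

The interpolating elements are of this form with $\beta=\vartheta_j/2$. They have $\sigma=O(\beta^5)$ and $S=\delta+O(\beta^7)$. Consequently
$$
D(Y^0)=-\tfrac1{960}\sum_j\vartheta_j^5+O(N^{-6}). \tag{3.1}
$$

Suppose $\Psi(Y^m)\le c_0N$ along a subsequence, where $2\pi c_0\le h_*$. These curves are admissible, their element lengths are bounded below, and $a,b\to0$ by (2.3). Apply parts 1 and 3 of Lemma 2.3 to every element and dilate the limit by $\kappa=1+O(h_*)$. We obtain a curve whose elements $y=z_0+z_1x+z_2x^2$ are nonconstant and satisfy
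$$
\sum_{q:\ y'(x_q)\ne0}w_q\,(t\cdot\eta')(x_q)=\int\mathrm iy\cdot\eta'
$$
for the test functions of (2.7). The choice $\eta=\mathrm iy$ shows that all vertices have the same modulus $R$. Write $t_0,t_\pm$ for the tangents at $x=0,\pm1$. There are three cases.

- If $y'(0)=0$, then $\eta'=xe$ gives $t_+-t_-=2\mathrm iz_1=0$. This is impossible, since $t_+=-t_-$.
- If $y'(1)=0$, the element is a monotonically traversed segment. The choice $\eta'=(1-x)e$ gives $|\frac12\int(1-x)y|=1$. Thus an interior point of the chord has modulus one, and $R>1$. The same holds if $y'(-1)=0$.
- Otherwise $t_+-t_-=2\mathrm iz_1\neq0$. Since $2z_1=y'(1)+y'(-1)$, this forces $|y'(1)|=|y'(-1)|$. Hence $t_\pm=t_0e^{\pm\mathrm i\beta}$ and $y'=t_0\sin\beta\,(1+\mathrm ix\tan\beta)$ with a small $\beta>0$. Constant $\eta'$ determines $z_0$ and gives
$$
R^2=\frac19\Big(2+\frac{\cos2\beta}{\cos\beta}\Big)^2+\sin^2\beta=1-\frac{\beta^4}6+O(\beta^6).
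$$

The elements cannot all be segments, because $D<0$. So $R<1$, and all elements are of the third type with the same $\beta$. The total length is close to $2\pi$, so the curve winds once around the origin and $\beta=(1+o(1))\pi/N$ as $N\to\infty$. Replacing each element by its Dido arc gives
$$
D\ge N\delta(y)=-\tfrac1{960}(1+o(1))(2\pi)^5N^{-4}.
$$
Before the dilation $\kappa=1+D/2\pi$, so $\kappa\to1$. For large $N$ this contradicts (3.1) and (2.3). ∎

## 4. Non-convergence on bounded time intervals

In this section $\ell\ge2$ and $p=4\ell-4$, and we assume:

$(\mathcal A2)$ The rule is symmetric and exact to degree $p-1$, and $\mathcal E(x^p)>0$.

The Gauss–Lobatto rule with $2\ell-1$ points satisfies $(\mathcal A1)$ and $(\mathcal A2)$. For $\ell=2$ it is Simpson's rule.

### 4.1. A family of elements

Take all $s_n=1$ in the definition of $B$. Then
$$
\theta_0=\frac1{\sin(\pi/2\ell)}>0,\qquad\theta_{p-2\ell}=\frac1{\sin(3\pi/2\ell)}>0 .
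$$
For small $r\in\mathbb R^{\ell-1}$, let $B_r$ be the polynomial of degree $\ell$ with roots in the upper half-plane such that
$$
B_r(0)=1,\qquad|B_r(x)|^2=1+\sum_{k=1}^{\ell-1}r_kx^{2k}+x^{2\ell}.
$$
It is symmetric, and it depends analytically on $r$ because the roots are simple. Put $y_{\varepsilon,r}(x)=B_r(\varepsilon x)/|B_r(\varepsilon)|$.

A symmetric element with $|y(\pm1)|=1$, $y(0)>0$ and all $\ell$ roots in the upper half-plane is determined by $|y|^2$. Hence $(\varepsilon,r)$ are local coordinates for such elements. Below, $\varepsilon<\varepsilon_0$ and $|r|<r_0$ with small fixed $\varepsilon_0,r_0$. Note that $\|\rho\|$ is comparable to $\varepsilon^{2\ell}+\max_k|r_k|\varepsilon^{2k}$.

**Lemma 4.1.** *Let $y=y_{\varepsilon,r}$. Denote by a dot the derivative at $\lambda=1$ along the curve $(\lambda\varepsilon,(\lambda^{-2k}r_k)_k)$. Then*
$$
S\ge c\frac{\|\rho\|^2}\varepsilon-C\varepsilon^{p+1},\qquad\dot S\le-c\Big(\frac{\|\rho\|^2}\varepsilon+\varepsilon^{p+1}\Big),\qquad\|\dot y\times y'\|\le C\varepsilon\|\rho\|,\qquad\dot\varphi+\dot\sigma>0 .
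$$

*Proof.* Both $\omega$ and $\dot\omega$ equal $\theta_0\varepsilon(1+O(\varepsilon+|r|))$, and $\dot y=O(\varepsilon)$. Along the curve, only the leading coefficient of $|B_r(\varepsilon x)|^2$ changes. Hence $\dot\rho$ and $\dot\rho'$ are $O(\varepsilon^{2\ell})$.

Apart from a term of size $\varepsilon^{2\ell}$, the polynomial $\rho'$ has degree at most $2\ell-3$. The rule has at least $2\ell-2$ nodes and $\rho(1)=0$, so $Q(\rho'^2)\ge c\|\rho\|^2-C\varepsilon^{4\ell}$.

In (2.9) we have $f-uf_u=-\frac12u^2+O(v^2+u^2|v|+u^4)$ and $\dot g=\dot\omega(f-uf_u)+f_u\dot\rho'+\omega f_v\dot\rho$. With Young's inequality this gives
$$
Q(g)\ge c\|\rho\|^2/\varepsilon-C\varepsilon^{4\ell-1},\qquad Q(\dot g)\le-c\|\rho\|^2/\varepsilon+C\varepsilon^{4\ell-1}.
$$

Only monomials of degree at least $p>2\ell-2$ contribute to $\mathcal E(\rho\omega)$. Thus $\mathcal E(\rho\omega)=\varepsilon^{p+1}H(\varepsilon,r)$, where $H$ is analytic and $H(0,0)=\frac12\theta_{p-2\ell}\mathcal E(x^p)>0$. Its derivative along the curve is at least $c\varepsilon^{p+1}$. The last term of (2.8) and its derivative are $O(\varepsilon\|\rho\|^2)$. As $p+1=4\ell-3$, the first two claims follow.

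The third claim follows from $|y|^2\,\dot y\times y'=\dot\rho\,\omega-(y\times\dot y)\rho'$. The last follows from $\dot\varphi\ge c\varepsilon$ and $\dot\sigma=\int\dot y\times y'$. ∎

Let $\mathcal W$ be the set of symmetric elements that become some $y_{\varepsilon,r}$ under the real translation and dilation mapping their Dido arc into the unit circle. This set is open among symmetric elements. The next lemma says that an element of $\mathcal W$ can stop growing only if its curvature varies.

**Lemma 4.2.** *Fix $C_1$ and let $h_*$ be sufficiently small. Let $y\in\mathcal W$ satisfy $\varepsilon+|r|+h(y)\le C_1h_*$. Suppose $y$ is critical with $\|\kappa-1\|\le\frac12$, $\operatorname{osc}\kappa\le C_1\sqrt{h_*}$, $Z_-=-\overline{Z_+}$ and $R=|Z_+|\ge1$. Then*
$$
c\varepsilon\le h(y)\le C\varepsilon,\qquad(\operatorname{osc}\kappa)^2\ge c\,\varepsilon^{p-2}.
$$

*Proof.* The element is nondegenerate. Let $k_0$ be the curvature of its Dido arc, so that $k_0h(y)$ is comparable to $\varepsilon$. Put $\kappa_*=Q(\kappa\operatorname{Im}y')/Q(\operatorname{Im}y')$.

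We have $\operatorname{Im}y'=\frac12h(y)(1+O(\varepsilon))$ and $\operatorname{Re}t=-\frac12k_0h(y)\,x\,(1+O(\varepsilon))$. Testing (2.7) with $\eta=1-x^2$ gives $k_0=\kappa_*+O(\varepsilon+\operatorname{osc}\kappa)$. This proves the first claim. Testing with $\eta=(1+x)e$ gives $Z_+=\mathrm i+O(\varepsilon)$.

Consider the circle through $y(\pm1)$ that is tangent to $Z_\pm$. Since $[Z]=\mathrm iQ(\kappa y')$, its curvature is $\kappa_*/R$, which is close to $k_0$. Translate and dilate so that this circle is the unit circle. Then $y$ is a multiple of $B_r(\varepsilon x)+\mu$ with a small real $\mu$. So $y=y_{\tilde\varepsilon,\tilde r}$ with $\tilde r$ small and $\tilde\varepsilon/\varepsilon$ close to one. In these coordinates $Z_\pm=\mathrm iRy(\pm1)$, and the curvature is $R+\tilde\kappa$ with $\|\tilde\kappa\|\le C\operatorname{osc}\kappa$.

Test (2.7) with the variation $\dot y$ of Lemma 4.1. Since $[y\times\dot y]=\dot\varphi$ and $\int\dot y\times y'=\dot\sigma$, we obtain
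$$
\dot S=(R-1)(\dot\varphi+\dot\sigma)+Q(\tilde\kappa\,\dot y\times y')\ge-C\varepsilon\|\rho\|\operatorname{osc}\kappa .
$$
Lemma 4.1 and Young's inequality give $\varepsilon^{p+1}\le C\varepsilon^3(\operatorname{osc}\kappa)^2$. ∎

### 4.2. The counterexample

**Theorem 4.1** (Non-convergence for every degree). *Let $\ell\ge2$ and assume $(\mathcal A2)$. For every $T>0$ there is an $e_0>0$ with the following property. For every $h_0>0$ there is a $\tau_0>0$, and for every $\tau\le\tau_0$ there is a symmetric nondegenerate $Y^0$ with*
$$
A(Y^0)=\pi,\qquad h(Y^0)\le h_0,\qquad|L_h(Y^0)-2\pi|\le h_0,\qquad\operatorname{err}(Y^0)\le Ch_0^{2\ell},
$$
*such that no symmetric solution sequence satisfies $\operatorname{err}(Y^m)<e_0$ for all $m\tau\le T$.*

By Lemma 2.1, a symmetric solution sequence can be continued as long as it is admissible and nondegenerate. So the scheme either breaks down or has an error of at least $e_0$ by time $T$.

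*Proof.* The constant $h_*$ is fixed in Step 3 in terms of $T$, and $e_0$ is then given by (2.4). The constants $c,C$ do not depend on $h_*$.

For small $\varepsilon$, the element $y_{\varepsilon,0}$ has $\delta<0$ by (2.10). Since $\sigma=O(\varepsilon^{2\ell+1})$, it belongs to $\mathcal W$ and lies within $C\varepsilon^{2\ell}$ of the circle containing its Dido arc. Fix $\varepsilon$ so small that the fine symmetric completions $Y^0$ of this element satisfy the stated bounds. Put $d_0=|\delta(y_{\varepsilon,0})|/2$, and use only completions with $D(Y^0)\le-d_0$.

Suppose that a symmetric solution sequence has error below $e_0$ up to time $T$. Its curves are then admissible. Let $h_1>0$ be a number, depending on $d_0$ but not on $\tau$, that is chosen below. By Lemma 2.2, a sufficiently fine completion guarantees $h_j\le h_1$ for all $j\ge2$ and $m\tau\le T$.

*Step 1: the first element stays in $\mathcal W$.* Join the curves by the paths $Y+sU$. Along these paths the bounds on the element lengths persist, and $d:=-D\ge d_0$ by (2.5). Choose $h_1$ small compared with $d_0$.

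Suppose the first element $y$ lies in $\mathcal W$. Replace it by its Dido arc and all other elements by their chords. The isoperimetric inequality gives $\delta(y)\le-d/2$. We apply Lemma 4.1 in the normalization $\sigma=0$, where $S=\delta<0$. It gives $\|\rho\|\le C\varepsilon^{2\ell-1}$, and therefore
$$
|r|\le C\varepsilon,\qquad d\le Ch(y)\,\varepsilon^p. \tag{4.1}
$$
Replacing $y$ by its chord instead gives $h(y)-|[y]|\le C|A(y)|$. The left side is at least $ch(y)\varepsilon^2$, and the right side is at most $Ch(y)^2\varepsilon$. Hence $\varepsilon\le Ch(y)\le Ch_*$.

Together with $d\ge d_0$, these bounds confine $y$, up to translation, to a compact subset of $\mathcal W$. By continuity, $y$ never leaves $\mathcal W$.

*Step 2: a lower bound for the dissipation.* Put $\gamma=(p-3)/(p+1)\in(0,1)$. Fix $b_0\le1$ so small that Lemma 2.2 gives $\|\kappa-1\|\le\frac12$ whenever $a,b\le b_0$. We claim that there are $c_1>0$, independent of $d_0$, and $a_0,h_1>0$, independent of $\tau$, such that for curves as in Step 1
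$$
a\le a_0\ \text{ and }\ b\le b_0\quad\Longrightarrow\quad b^2\ge c_1d^\gamma. \tag{4.2}
$$

Otherwise take a sequence of violating steps with $a\to0$ and $h_1\to0$. By Lemma 2.3 and Step 1, the first elements subconverge to a critical element in $\mathcal W$ with $|Z_\pm|\ge1$. Symmetry gives $Z_-=-\overline{Z_+}$. Lemmas 2.2 and 4.2 and the bound (4.1) give, for the limiting values,
$$
b^2\ge c\,\frac{(\operatorname{osc}\kappa)^2}{h(y)}\ge c\,\varepsilon^{p-3},\qquad d_0\le d\le C\varepsilon^{p+1}.
$$
Thus $b^2\ge cd^\gamma$, a contradiction if $c_1<c$.

*Step 3: conclusion.* Let $\tau\le a_0^2$ and $d_m=-D(Y^m)$ for $m\ge1$. Admissibility implies $d_m\le Ch_*$. A step with $a>a_0$ or $b>b_0$ dissipates at least $c\tau$. So (2.3) and (4.2) yield
$$
d_{m+1}\ge d_m+c\tau d_m^\gamma,\qquad m\ge1,
$$
and $d_1\ge d_0$. Starting from a value $d$, the sequence doubles within time $\tau+Cd^{1-\gamma}$. It therefore exceeds $Ch_*$ within time
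$$
\tau\big(2+\log_2(Ch_*/d_0)\big)+Ch_*^{1-\gamma}.
$$
Choose $h_*$ such that the second term is at most $T/3$. Then choose $\tau_0\le a_0^2$ such that the first term is at most $T/3$. This contradicts admissibility up to time $T$. ∎

## 5. Conclusions

For the isoparametric BGN method, energy stability and exact area conservation do not guarantee convergence, and the equidistribution of the linear scheme does not carry over to higher degree in general. The deciding property is a discrete Dido inequality for a single element. Because polynomial curves can approximate circles with order $2\ell$, this inequality requires roughly twice the quadrature exactness needed for structure preservation. A Gauss rule with $2\ell$ points always satisfies it.

The positive result, Theorem 3.1, concerns the circle only. Rules of exactness precisely $4\ell-3$, and some rules for $\ell=2$, are not classified. We have not proved non-convergence on bounded time intervals from quasi-uniform meshes. The corresponding threshold for surfaces also remains open.
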